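\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rigidity of domains in a warped product]
{A short proof of scalar curvature rigidity for domains in a warped product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scalar curvature, mean curvature, Dirac operator, Poincar\'e--Hopf theorem}
\subjclass[2020]{53C24, 53C27, 53C21}

\begin{abstract}
We give a short proof, the same in even and odd dimensions, of the Llarull type
theorem of Chai and Wan for domains in a warped product. One integral identity
gives both the existence of a spinor and the curvature comparison, so no index
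theorem of Atiyah--Singer type is needed. Rigidity follows pointwise from a single
Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

For a Riemannian manifold with boundary and metric $g$, we write $R_g$ for the
scalar curvature, $\nu$ for the \emph{outward} unit normal, $A_g=\nabla\nu$ for the
shape operator and $H_g=\tr A_g$ for the mean curvature. The boundary is convex if
$A_g\ge0$ and strictly convex if $A_g>0$. The manifolds $N$ and $M$ below are
connected and have dimension $n\ge2$. Maps $f:N\to M$ are smooth and send
$\partial N$ to $\partial M$. Such a map is \emph{spin} if $TN\oplus f^*TM$ has a
spin structure, and its degree is taken with respect to the orientation of this
bundle.

Let $(X,h)$ be a Riemannian $(n-1)$-manifold and $\varphi$ a positive function on an
interval $I$. We study domains in $X\times I$ with the warped product metric
\[
g_0=dr^2+\varphi(r)^2h .
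\]

Llarull \cite{Ll} showed that one cannot enlarge both the metric and the scalar
curvature of the round sphere. Goette and Semmelmann \cite{GS} extended this to
closed manifolds with non-negative curvature operator and non-zero Euler
characteristic, and Lott \cite{Lo} allowed a convex boundary in even dimensions.
Cecchini and Zeidler \cite{CZ} treated log-concave warped bands, and Wang and Xie
\cite{WX1} treated domains in warped products with $\varphi'\ge0$. The theorem below
is due to Chai and Wan \cite[Theorem 1.1]{CW}. Its convexity hypothesis refers to
the product metric
\[
\bar g=\varphi^{-2}g_0=ds^2+h,\qquad ds=dr/\varphi .
\]

\begin{theorem}\label{main}
Suppose that $h$ has non-negative curvature operator and $(\log\varphi)''\le0$. Let
$M\subset X\times I$ be a compact smooth domain with $\chi(M)\neq0$ whose boundary
is convex for $\bar g$. Let $(N,g)$ be compact, and let $f:(N,g)\to(M,g_0)$ be a
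distance non-increasing spin map of non-zero degree with
\begin{equation}\label{hyp}
R_g\ge f^*R_{g_0}\ \text{ in }N,\qquad H_g\ge f^*H_{g_0}\ \text{ on }\partial N.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] Both inequalities in \eqref{hyp} are equalities.
\item[(b)] If $(\log\varphi)''<0$ and $\Ric_h>0$, then $f$ is a local isometry.
\item[(c)] If $\partial M$ is strictly convex for $\bar g$, then
$f:(\partial N,g)\to(\partial M,g_0)$ is a local isometry.
\end{enumerate}
\end{theorem}

In \cite{CW}, the strict convexity in (c) is printed with $g_0$ in place of
$\bar g$. The proof given there uses $\bar g$, as does the corresponding statement
in \cite{WX1}. The correction is necessary: Subsection \ref{example} gives a
counterexample to the version with $g_0$.

The closest earlier proofs are those of Chai and Wan and of Wang and Xie \cite{WX2}.
The latter extend (a) to metrics $w^{-2}\bar g$ with $w$ convex. We take the
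modified connection from \cite{CW}, in the form given in \cite{WX2}, and the
boundary condition from \cite{Lo,WXY}. Three steps become simpler.

First, both proofs quote the index formula $\ind=\deg(f)\chi(M)$. Lott derives it in
even dimensions from the orbifold index theorem, and Wang, Xie and Yu \cite{WXY}
derive it in all dimensions from an index theory for manifolds with corners. We
obtain it from the integral identity that the comparison requires anyway, using only
the homotopy invariance and additivity of the index and the Poincar\'e--Hopf
theorem. The idea of localizing at the zeros of a vector field is Witten's
\cite{Wi2}. Related cutting arguments appear in \cite{WXY} and, for closed
manifolds, in work of Tony \cite{To}.

Second, the identity is a single application of the divergence theorem, in the
manner of \cite{Wi1}. Its boundary term is found by differentiating the boundary
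condition. There is no boundary connection, no boundary Dirac operator and no
distinction between even and odd $n$.

Third, one lemma, proved by the method of \cite{GS,Lo}, bounds all three error terms,
and its equality case gives (b) and (c) point by point. This replaces the argument
in \cite{CW} that rebuilds a warped product structure on $N$ along a gradient flow.
The pointwise criterion of \cite{WX2} requires $\Ric_{\bar g}$ or $\Hess w$ to be
positive definite. In a warped product neither is, and we show that positivity of
their sum is enough.

Section \ref{dirac} contains the identity and the lemma. In Section \ref{llarull} we
compute the index, prove Theorem \ref{main} and give the counterexample.

\section{A Dirac operator with a potential}\label{dirac}

Let $(N,g)$ be compact, and let $E\to N$ be a Euclidean bundle of rank $n$ with a
metric connection. Fix a spin structure on $TN\oplus E$, and let $S$ be its complex
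spinor bundle, of rank $2^n$. We use the real part of the Hermitian product on $S$.
Let $c(\xi)$ be Clifford multiplication by $\xi\in TN$, and let $b(v)$ be
$\sqrt{-1}$ times Clifford multiplication by $v\in E$. Then $c(\xi)$ is
skew-adjoint, $b(v)$ is self-adjoint, and
\[
c(\xi)^2=-|\xi|^2,\qquad b(v)^2=|v|^2,\qquad c(\xi)b(v)=-b(v)c(\xi).
\]
For orthonormal frames $e_i$ of $TN$ and $\bar e_i$ of $E$, put $c_i=c(e_i)$ and
$b_i=b(\bar e_i)$. Extend $c$ and $b$ to exterior powers as usual, so that
$c(e_i\wedge e_j)=c_ic_j$ for $i\ne j$. For a subspace $T\subset T_xN$ and a linear
map $F:\Lambda^pT\to\Lambda^pE_x$, set
\[
[F]=\sum_\alpha c(\alpha)\,b(F\alpha),
\]
where $\alpha$ runs over an orthonormal basis of $\Lambda^pT$. We regard the
curvature of $E$ as the map $R^E:\Lambda^2TN\to\Lambda^2E$ with
$\langle R^E(\xi\wedge\xi'),v\wedge v'\rangle=\langle R^E(\xi,\xi')v',v\rangle$.

Given a section $V$ of $E$, define
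\[
\hat\nabla_\xi=\nabla_\xi+\tfrac12c(\xi)b(V),\qquad
\hat D=\sum_ic_i\hat\nabla_i .
\]
Given a unit section $\eta$ of $E|_{\partial N}$, impose the boundary condition
\begin{equation}\label{bc}
\big(c(\nu)+b(\eta)\big)\sigma=0,\quad\text{equivalently}\quad
c(\nu)b(\eta)\sigma=\sigma,\qquad\text{on }\partial N.
\end{equation}

\subsection{The Schr\"odinger--Lichnerowicz formula}

\begin{proposition}\label{identity}
Every smooth section $\sigma$ of $S$ satisfying \eqref{bc} obeys
\begin{equation}\label{SL}
\int_N|\hat D\sigma|^2=\int_N|\hat\nabla\sigma|^2
+\frac14\int_N\langle\mathcal R\sigma,\sigma\rangle
+\frac12\int_{\partial N}\langle\mathcal A\sigma,\sigma\rangle,
\end{equation}
where, with $\nabla\eta$ regarded as a map on $T\partial N$,
\begin{align*}
\mathcal R&=R_g+n(n-1)|V|^2+2[R^E]-2(n-1)[\nabla V],\\
\mathcal A&=H_g+(n-1)\langle V,\eta\rangle-[\nabla\eta].
\end{align*}
\end{proposition}

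\begin{proof}
We apply the divergence theorem to the vector field $W$ with components
\[
W_i=\langle\hat\nabla_i\sigma+c_i\hat D\sigma,\sigma\rangle
=\sum_{j\ne i}\langle c_ic_j\hat\nabla_j\sigma,\sigma\rangle .
\]
The operator $B_i=\frac12c_ib(V)$ is self-adjoint and anticommutes with $c_ic_j$ for
$j\ne i$. We may therefore differentiate $W_i$ using $\hat\nabla_i=\nabla_i+B_i$,
because the two terms containing $B_i$ cancel. In a frame that is parallel at the
given point,
\[
\dv W=\sum_{i\ne j}\langle c_ic_j\hat\nabla_j\sigma,\hat\nabla_i\sigma\rangle
+\sum_{i\ne j}\langle c_ic_j\hat\nabla_i\hat\nabla_j\sigma,\sigma\rangle .
\]
The first sum is $|\hat\nabla\sigma|^2-|\hat D\sigma|^2$. In the second, the part
$B_i\nabla_j+B_j\nabla_i$ of $\hat\nabla_i\hat\nabla_j$ is symmetric in $i,j$ and
drops out. The remaining parts give
\begin{gather*}
\sum_{i\ne j}c_ic_j\nabla_i\nabla_j=\tfrac14R_g+\tfrac12[R^E],\\
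\sum_{i\ne j}c_ic_j(\nabla_iB_j)=-\tfrac{n-1}2[\nabla V],\qquad
\sum_{i\ne j}c_ic_jB_iB_j=\tfrac{n(n-1)}4|V|^2 .
\end{gather*}
The first of these is the Lichnerowicz formula \cite[Theorem II.8.17]{LM}, and the
other two follow from the Clifford relations. Hence
$\dv W=|\hat\nabla\sigma|^2-|\hat D\sigma|^2+\frac14\langle\mathcal R\sigma,\sigma\rangle$.

On $\partial N$, take $e_n=\nu$ and let $j<n$. Since $b(\eta)\sigma=-c_n\sigma$,
every spinor $\tau$ satisfies
$\langle c_jb(\eta)\tau,\sigma\rangle=-\langle c_nc_j\tau,\sigma\rangle$. Using this
and then the derivative of \eqref{bc} along $e_j$, we find
\begin{align*}
2\langle c_nc_j\nabla_j\sigma,\sigma\rangle
&=-\langle c_j(c(\nu)+b(\eta))\nabla_j\sigma,\sigma\rangle\\
&=\langle c_j(c(\nabla_j\nu)+b(\nabla_j\eta))\sigma,\sigma\rangle .
\end{align*}
Also
$2\langle c_nc_jB_j\sigma,\sigma\rangle=\langle b(V)\sigma,c_n\sigma\rangle
=-\langle V,\eta\rangle|\sigma|^2$.
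Summing over $j<n$ gives $W_n=-\frac12\langle\mathcal A\sigma,\sigma\rangle$.
\end{proof}

\subsection{An estimate for comparisons}

A linear map and its exterior powers are denoted by the same letter.

\begin{lemma}\label{trace}
Let $L:T\to U$ be a linear map of norm at most $1$ between subspaces
$T\subset T_xN$ and $U\subset E_x$. Let $p\in\{1,2\}$, and let $Q\ge0$ be a
symmetric endomorphism of $\Lambda^pU$, satisfying the first Bianchi identity if
$p=2$. Then
\[
|\langle[QL]\sigma,\sigma\rangle|\le(\tr Q)|\sigma|^2\qquad\text{for all }\sigma\in S_x .
\]
If equality holds for some $\sigma\ne0$, then $\langle Q\omega,\omega\rangle=0$ for
every eigenvector $\omega\in\Lambda^pU$ of $LL^*$ with eigenvalue less than $1$.
\end{lemma}

\begin{proof}
Write $Q=\sum_k\omega_k\otimes\omega_k$, so that
$[QL]=\sum_kc(L^*\omega_k)b(\omega_k)$. We have
\[
\sum_k|b(\omega_k)\sigma|^2=(\tr Q)|\sigma|^2,\qquad
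\sum_k|c(L^*\omega_k)\sigma|^2=\tr(QLL^*)|\sigma|^2 .
\]
This is clear for $p=1$. For $p=2$, use
$b(\omega)^*b(\omega)=|\omega|^2-b(\omega\wedge\omega)$ and the same formula for
$c$. The terms of degree four vanish, because the Bianchi identity says that
$\sum_k\omega_k\wedge\omega_k=0$. By the Cauchy--Schwarz inequality,
\[
|\langle[QL]\sigma,\sigma\rangle|\le\tfrac12\big(\tr Q+\tr(QLL^*)\big)|\sigma|^2 .
\]
Both claims follow on computing the traces in an orthonormal eigenbasis of $LL^*$.
\end{proof}

\section{The Llarull theorem with boundary}\label{llarull}

From now on $E=f^*TM$, with the metric and connection induced by $\bar g$, and
$\eta=\bar\nu\circ f$, where $\bar\nu$ is the outward $\bar g$-unit normal of
$\partial M$.

\subsection{Existence of a spinor}

Split $S=S^+\oplus S^-$ by the parallel involution $\prod_i(c_ib_i)$, formed with a
positively oriented frame $(e_1,\dots,e_n,\bar e_1,\dots,\bar e_n)$. The operator
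$\hat D$ exchanges $S^+$ and $S^-$, and $c(\nu)b(\eta)$ preserves them. We use two
general facts about boundary value problems.

\emph{Ellipticity.} The self-adjoint involution $c(\nu)b(\eta)$ anticommutes with
$c(\nu)$ and commutes with $c(\xi)$ for $\xi$ tangent to the boundary. Thus
\eqref{bc} is a chiral boundary condition equal to its own adjoint, and under it
$\hat D$ is self-adjoint and Fredholm with smooth kernel
\cite[Examples 1.16(c), Theorem 1.18]{BB}. Its restriction to $S^+$ has index
\[
\ind(N)=\dim\ker\hat D|_{S^+}-\dim\ker\hat D|_{S^-}.
\]
Being a Fredholm index, this number is independent of $V$. It is also unchanged when
$g$ and the connection on $E$ are deformed in the interior.

\emph{Additivity.} Suppose that $N$ is cut into two parts along a closed interior
hypersurface, and that $L^2$-orthogonally complementary elliptic boundary conditions
are imposed on its two sides. Then $\ind(N)$ is the sum of the two indices
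\cite[Theorem 1.19]{BB}.\footnote{The theorem is stated there for manifolds without
boundary. To get the case used below, extend the operator to the double of $N$
\cite[Chapter 9]{BW}, and compare the cut along $\partial N$ with the cut along
$\partial N_0$.}

\begin{proposition}\label{index}
$\ind(N)=\deg(f)\,\chi(M)$.
\end{proposition}

\begin{proof}
Choose a vector field $Y$ on $M$ that equals $\bar\nu$ on $\partial M$ and has
non-degenerate zeros. By Sard's theorem, we may move these zeros to regular values
of $f$. The section $Z=Y\circ f$ of $E$ then has finitely many zeros, all interior
and non-degenerate. By the Poincar\'e--Hopf theorem, their signs add up to
$\deg(f)\chi(M)$.

Near a zero, write $Z=\sum x_i\bar e_i$ in an orthonormal frame of $E$. The functions
$x_i$ are local coordinates. Deform $g$ and the connection so that, on a small ball
$\{|x|\le\varepsilon\}$, we have $g=\sum dx_i^2$ and the $\bar e_i$ are parallel.
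Cut out these balls, and call the rest $N_0$. On every piece impose \eqref{bc} with
$\eta=Z/|Z|$. The outward normals on the two sides of a sphere are opposite, so the
two conditions there are complementary. It remains to compute the index of each
piece.

On $N_0$, take $V=tZ$. Since $|Z|$ has a positive lower bound, $\mathcal R$ grows
like $t^2$ and $\mathcal A$ grows like $t$, and both are positive definite for large
$t$. By \eqref{SL} the kernel is zero, so $\ind(N_0)=0$.

On a ball, take $V=0$ and $e_i=\partial/\partial x_i$. Then $\mathcal R=0$, and
$\mathcal A=(n-1)/\varepsilon-[\nabla\eta]\ge0$ by Lemma \ref{trace}. By
\eqref{SL}, the kernel consists of the constant spinors with
$\sum x_i(c_i+b_i)\sigma=0$ for all $|x|=\varepsilon$, that is, with
\[
c_ib_i\sigma=\sigma\qquad(i=1,\dots,n).
\]
The $c_ib_i$ are commuting involutions, and conjugation by $c_j$ changes the sign of
the $j$th one only. Their $2^n$ joint eigenspaces therefore have equal dimension,
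which must be $1$. So the kernel is a line. It lies in $S^+$ or $S^-$ according to
the orientation of $(e_1,\dots,e_n,\bar e_1,\dots,\bar e_n)$. Hence the index of the
ball is the sign of the zero.
\end{proof}

\subsection{Rigidity in a warped product}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w=1/\varphi$, so that $g_0=w^{-2}\bar g$. We take derivatives of $w$ with
respect to $\bar g$ and omit composition with $f$. Since
$\partial_s=\varphi\,\partial_r$,
\[
\Hess w=-\varphi\,(\log\varphi)''\,ds^2\ge0 .
\]
The formulas for a conformal change read
\begin{align*}
R_{g_0}&=w^2R_{\bar g}+2(n-1)w\Delta w-n(n-1)|\nabla w|^2,\\
H_{g_0}&=wH_{\bar g}-(n-1)\langle\nabla w,\bar\nu\rangle .
\end{align*}
Take $V=\nabla w$ and $L=w^{-1}df:TN\to E$. Then $\|L\|\le1$, because $f$ is
distance non-increasing for $g_0$. Let $\bar R\ge0$ be the curvature operator of
$\bar g$, so that $\tr\bar R=\frac12R_{\bar g}$. By the chain rule,
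\[
R^E=w^2\bar R\,L,\qquad \nabla V=w(\Hess w)L,\qquad
\nabla\eta=wA_{\bar g}\,L|_{T\partial N}.
\]
Lemma \ref{trace}, applied to $Q=\bar R$, $\Hess w$ and $A_{\bar g}$, gives
\[
\mathcal R\ge R_g-R_{g_0}\ge0,\qquad \mathcal A\ge H_g-H_{g_0}\ge0 .
\]
By Proposition \ref{index}, there is a non-zero solution of $\hat D\sigma=0$
satisfying \eqref{bc}. All three integrands on the right of \eqref{SL} then vanish.
In particular $\hat\nabla\sigma=0$. This is a linear ordinary differential equation
along every path, so $\sigma$ has no zeros. Part (a) follows, and equality holds at
every point in all three applications of Lemma \ref{trace}.

For (b), fix a point of $N$ and an orthonormal eigenbasis $v_1,\dots,v_n$ of $LL^*$.
Suppose that the eigenvalue of $v_1$ is less than $1$. Then so is the eigenvalue of
each $v_1\wedge v_j$ with $j>1$. The equality case of Lemma \ref{trace} gives
\[
\Hess w(v_1,v_1)=0,\qquad
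\Ric_{\bar g}(v_1,v_1)=\sum_{j>1}\langle\bar R(v_1\wedge v_j),v_1\wedge v_j\rangle=0 .
\]
But $\Ric_{\bar g}+\Hess w=\Ric_h-\varphi(\log\varphi)''ds^2$ is positive definite.
Hence $LL^*=1$, which means that $df$ is an isometry from $g$ to $g_0$.

For (c), we have $A_{\bar g}>0$. The equality case for $Q=A_{\bar g}$ then shows that
$L:T\partial N\to T\partial M$ has no singular value less than $1$, so it is an
isometry.
\end{proof}

\subsection{A domain in the Poincar\'e half-space model}\label{example}

We show that (c) fails if strict convexity is measured with $g_0$. Take
$g_0=(x^1)^{-2}\delta$ on $\{x^1>0\}$. Here $h$ is flat, $r=-\log x^1$,
$\varphi=e^r$ and $\bar g=\delta$. A Euclidean principal curvature $\kappa$
corresponds to the hyperbolic principal curvature $x^1\kappa-\bar\nu^1$. So a
$\delta$-convex boundary is strictly $g_0$-convex wherever $\bar\nu^1<0$.

Let $K$ be the Euclidean unit ball centered at $(\sqrt2,0,\dots,0)$. It is inscribed
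in the cone $C=\{|x|\le\sqrt2\,x^1\}$. The convex hull of $K\cup4K$ is bounded by two
spherical caps and the band $\partial C\cap\{1\le|x|\le4\}$, on which
$\bar\nu^1=-1/\sqrt2$. Smooth the profile curve near its two junctions, keeping it
convex, and call the resulting domain $M$. The caps lie on hyperbolic geodesic
spheres, and $\bar\nu^1<0$ on the rest of $\partial M$. Thus $\partial M$ is convex
for $\bar g$ and strictly convex for $g_0$, and $\chi(M)=1$.

In the coordinates $x=e^t\theta$ with $|\theta|=1$, we have
$g_0=(\theta^1)^{-2}(dt^2+g_{\mathbb S^{n-1}})$. For $\log2\le t\le\log3$, the domain
$M$ is given by $\theta^1\ge1/\sqrt2$. Choose a smooth non-constant function
$a(t)\ge1$ that equals $1$ outside this interval, and put
\[
g=(\theta^1)^{-2}\big(a(t)^2dt^2+g_{\mathbb S^{n-1}}\big)\ge g_0 .
\]
The substitution $\tilde t=\int a\,dt$ shows that $R_g=R_{g_0}$ and $H_g=H_{g_0}$. So
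the identity map $(M,g)\to(M,g_0)$ satisfies the hypotheses of Theorem \ref{main},
but it is not a local isometry on $\partial M$.

\begin{thebibliography}{WXY21}

\bibitem[BB12]{BB} C. B\"ar and W. Ballmann, \emph{Boundary value problems for
elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17}
(2012), 1--78; arXiv:1101.1196.

\bibitem[BW93]{BW} B. Boo{\ss}-Bavnbek and K. P. Wojciechowski, \emph{Elliptic
boundary problems for Dirac operators}, Birkh\"auser, 1993.

\bibitem[CW24]{CW} X. Chai and X. Wan, \emph{Scalar curvature rigidity of domains in
a warped product}, arXiv:2407.10212.

\bibitem[CZ24]{CZ} S. Cecchini and R. Zeidler, \emph{Scalar and mean curvature
comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024), 1167--1212.

\bibitem[GS02]{GS} S. Goette and U. Semmelmann, \emph{Scalar curvature estimates for
compact symmetric spaces}, Differential Geom. Appl. \textbf{16} (2002), 65--78.

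\bibitem[Lla98]{Ll} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math.
Ann. \textbf{310} (1998), 55--71.

\bibitem[LM89]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton
University Press, 1989.

\bibitem[Lot21]{Lo} J. Lott, \emph{Index theory for scalar curvature on manifolds
with boundary}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4451--4459.

\bibitem[Ton24]{To} T. Tony, \emph{Scalar curvature rigidity and the higher mapping
degree}, arXiv:2402.05834.

\bibitem[Wit81]{Wi1} E. Witten, \emph{A new proof of the positive energy theorem},
Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem[Wit82]{Wi2} E. Witten, \emph{Supersymmetry and Morse theory}, J.
Differential Geom. \textbf{17} (1982), 661--692.

\bibitem[WX23]{WX1} J. Wang and Z. Xie, \emph{Dihedral rigidity for submanifolds of
warped product manifolds}, arXiv:2303.13492.

\bibitem[WX25]{WX2} J. Wang and Z. Xie, \emph{Scalar-mean rigidity beyond warped
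product spaces}, arXiv:2512.05769.

\bibitem[WXY21]{WXY} J. Wang, Z. Xie and G. Yu, \emph{On Gromov's dihedral
extremality and rigidity conjectures}, arXiv:2112.01510.

\end{thebibliography}

\end{document}
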